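\documentclass[11pt]{revtex4}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\Res}{\mathop{\rm Res}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cT}{{\cal T}}

\begin{document}
\title{General solution and Painlev\'e property for the ${\cal N}=1$ supersymmetric mKdV equation with any number of fermionic parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ${\cal N}=1$ supersymmetric modified Korteweg-de Vries (SmKdV) equation is bosonized with $N$ fermionic parameters, $N=\infty$ included, and the resulting system (BSmKdV-$N$) is solved in general. An explicit one-to-one transformation carries its local holomorphic solutions to those of uncoupled linear Airy equations. The inverse transformation is given by two infinite determinants. For a solution holomorphic in a bidisc, the determinants are holomorphic for all complex $x$ and on the whole time disc. It follows that BSmKdV-$N$ has the Painlev\'e property in the global sense: all components are meromorphic in the entire $x$-plane, and their poles lie among those of the underlying mKdV solution. A component of Grassmann degree $d$ has poles of order at most $\lfloor d/2\rfloor+1$, and this bound is attained. An exact criterion for the solvability of the holomorphic Cauchy problem is also obtained.
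\end{abstract}

\maketitle

\section{Introduction}

Supersymmetric integrable systems couple commuting fields to anticommuting ones, and many soliton equations have extensions of this kind \cite{Manin,Mathieu,Yamanaka}. Lax pairs, formal Painlev\'e expansions, bilinear forms and soliton formulas are known for the basic examples \cite{Manin,MathieuP,LiuManas,LiuHu}. The bosonization approach \cite{Andrea,GaoLou,GaoLouTang} expands the fields in fermionic parameters and so replaces a supersymmetric equation by a triangular system for ordinary functions. That system doubles in size with each new parameter, and it has mainly been used to find special families of solutions.

We consider the SmKdV equation \cite{Mathieu,Yamanaka}
\begin{equation}\label{smkdv}
\Phi_t+\Phi_{xxx}-3\Phi(D\Phi)(D\Phi_x)-3(D\Phi)^2\Phi_x=0,\qquad D=\partial_\theta+\theta\partial_x,
\end{equation}
for an odd superfield $\Phi=\xi+\theta u$. Its bilinear form and its one- and two-soliton solutions are given in \cite{LiuHu}, and quasi-periodic waves in \cite{LuoFan}. Ren, Yang, Liu and Liu \cite{Ren} bosonized \eqref{smkdv} with two parameters. They showed that the resulting four equations pass the formal Painlev\'e test of \cite{WTC}, and they constructed traveling waves, similarity solutions and $\tanh$ solutions. The Painlev\'e property and the exact solutions for $N$ parameters were left there as a problem.

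For bosonic equations more than the formal test is known. Domrin \cite{Domrin} developed a local inverse scattering method whose data are formal series of Gevrey type. He proved that local holomorphic solutions of soliton equations of parabolic type, including mKdV, are globally meromorphic in $x$, and later that their tau functions are entire in $x$ \cite{DomrinTau}. Shumkin \cite{Shumkin} extended the meromorphy to matrix equations. These works do not treat odd fields.

Here we solve the problem of \cite{Ren} for every $N\le\infty$, and in fact over any supercommutative Banach algebra. We show that \emph{every} local holomorphic solution of \eqref{smkdv} is
$$\Phi=D\ln(\cT_-/\cT_+),$$
where $\cT_\pm$ are explicit determinants built from a unique solution of $\hat\Phi_t+\hat\Phi_{xxx}=0$. The determinants are entire in $x$, and no part of the time disc is lost. The global Painlev\'e property follows, with sharp pole orders. To our knowledge these results are new even for $N=2$.

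The use of formal Gevrey data at a point is Domrin's idea, and the projection in section III is the usual one of the dressing method \cite{SegalWilson}. Ratios of Hankel determinants for bosonic equations go back to P\"oppe \cite{Poppe}. The logarithmic form of $\Phi$ appears in \cite{LiuHu}, and finite determinant and Pfaffian formulas for supersymmetric solitons in \cite{LiuManas}. The additional ingredients here are a Riccati solution containing just one even and one odd series, the resulting determinant for the full fermionic interaction, and estimates independent of $N$. The proofs do not rely on theorems from these papers.

Section II introduces the BSmKdV-$N$ system and its scattering data. Section III derives the determinant formula for formal solutions. Section IV proves convergence in both directions and gives the general solution. Section V treats the Painlev\'e property, and section VI contains a summary and discussion.

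\section{Bosonization of the SmKdV equation and scattering data}

\subsection{Bosonization approach with $N$ fermionic parameters}

The components of \eqref{smkdv} are
\begin{equation}\label{com}
u_t+u_{xxx}-6u^2u_x+3\xi(u\xi_x)_x=0,\qquad \xi_t+\xi_{xxx}-3u(u\xi)_x=0.
\end{equation}
In \cite{Ren} the term $3\xi(u\xi_x)_x$ has the opposite sign, which amounts to the change $\xi\to i\xi$. Let $\zeta_1,\zeta_2,\dots$ be $N$ anticommuting parameters, and write $\zeta_I=\zeta_{i_1}\cdots\zeta_{i_d}$ for $I=\{i_1<\dots<i_d\}$. The BSmKdV-$N$ system results from substituting
\begin{equation}\label{exp}
u=\sum_{|I|\ {\rm even}}u_I(x,t)\zeta_I,\qquad \xi=\sum_{|I|\ {\rm odd}}u_I(x,t)\zeta_I
\end{equation}
into \eqref{com}. The body $v=u_\emptyset$ solves the mKdV equation. For $N=2$, with $u=v+w\zeta_1\zeta_2$ and $\xi=p\zeta_1+q\zeta_2$, the other equations are
\begin{equation}\label{two}
\begin{gathered}
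p_t+p_{xxx}=3v(vp)_x,\qquad q_t+q_{xxx}=3v(vq)_x,\\
w_t+w_{xxx}=6(v^2w)_x-3p(vq_x)_x+3q(vp_x)_x.
\end{gathered}
\end{equation}

With the norm $\|\sum c_I\zeta_I\|=\sum|c_I|$ the Grassmann algebra $\Lambda_N$ is a Banach algebra, and for $N=\infty$ we take the completion \cite{Rogers}. In sections II--IV, $\Lambda$ is any complex unital supercommutative Banach algebra, $u$ takes even values in $\Lambda$ and $\xi$ takes odd values. A \emph{formal solution} is a solution in $\Lambda[[x,t]]$. Since \eqref{com} is an evolution system, arbitrary formal series $u(x,0)$, $\xi(x,0)$ determine exactly one formal solution.

\subsection{Lax pair and free fields for the BSmKdV-$N$ system}

Odd superfields $G$, $G'$ satisfy the operator identity $GD\circ G'D=G(DG')D-GG'\partial_x$. For $\cQ=\Phi D$ it gives
\begin{gather*}
\cQ^2=\Phi(D\Phi)D,\qquad \cQ^3=\Phi(D\Phi)^2D,\qquad [\cQ,\cQ_x]=(\Phi D\Phi_x-\Phi_xD\Phi)D-2\Phi\Phi_x\partial_x,\\
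\cQ^2\cQ_x+\cQ_x\cQ^2=\bigl(\Phi(D\Phi)(D\Phi_x)+(D\Phi)^2\Phi_x\bigr)D.
\end{gather*}
Thus \eqref{smkdv} is the noncommutative mKdV equation $\cQ_t+\cQ_{xxx}=3(\cQ^2\cQ_x+\cQ_x\cQ^2)$ \cite{Dimakis}. This is the compatibility condition of the standard pair
\begin{subequations}\label{lax}
\begin{align}
Y_x&=(zJ+\cQ\sigma)Y,\label{laxx}\\
Y_t&=\bigl(-4z^3J-4z^2\cQ\sigma+2zJ(\cQ^2-\cQ_x\sigma)+(2\cQ^3-\cQ_{xx})\sigma-[\cQ,\cQ_x]\bigr)Y,\label{laxt}
\end{align}
\end{subequations}
where $J=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $\sigma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

Write each of the two entries of $Y$ as $Y_0+\theta Y_1$ and identify it with the column $(Y_0,Y_1)$. For $G=G_0+\theta G_1$, the operator $GD$ becomes $\left(\begin{smallmatrix}0&G_0\\-G_0\partial_x&G_1\end{smallmatrix}\right)$. Because $\xi^2=0$, \eqref{laxx} is equivalent to the $4\times4$ system
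\begin{equation}\label{U}
Y_x=UY,\qquad U=\begin{pmatrix}z&W(z)\\W(-z)&-z\end{pmatrix},\qquad W(z)=\begin{pmatrix}0&\xi\\z\xi&u\end{pmatrix}.
\end{equation}
Eliminating $Y_x$ from \eqref{laxt} by \eqref{U} gives $Y_t=VY$. The entries of $V$ are polynomials in $z$, $u$, $\xi$ and the $x$-derivatives of $u$, $\xi$. By compatibility, $\partial_t-V$ preserves the solutions of \eqref{U}, so $U_t-V_x+[U,V]=0$. Both $U$ and $V$ are unchanged when $z\to-z$ is combined with conjugation by $\sigma$.

Put $z=\lambda^2$. For a $2\times2$ block $X$ we write $X=O(\lambda^d)$ if
\begin{equation}\label{scale}
{\rm diag}(\lambda,1)\,X\,{\rm diag}(\lambda,1)^{-1}
\end{equation}
contains no power of $\lambda$ above $\lambda^d$. On solutions of \eqref{U}, an operator $GD$ acts by blocks $O(\lambda)$ and $\Phi\Phi_x\partial_x$ by blocks $O(\lambda^2)$. Hence the blocks of $V$ satisfy
\begin{equation}\label{Vord}
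V_{11}+4z^3,\quad V_{22}-4z^3,\quad V_{12},\quad V_{21}=O(\lambda^5).
\end{equation}

The Riccati equation of \eqref{U} is
\begin{equation}\label{ric}
R_x=-2zR+W(-z)-RW(z)R.
\end{equation}
It admits the reduction
\begin{equation}\label{R}
R=\begin{pmatrix}0&\eta\\-z\eta&f\end{pmatrix},\qquad f=\sum_{n\ge1}f_nz^{-n},\qquad \eta=\sum_{n\ge1}\eta_nz^{-n},
\end{equation}
with $f$ even and $\eta$ odd. Indeed, $\eta^2=0$ shows that $RWR$ has the same form, with $\eta$ and $f$ replaced by $uf\eta$ and $uf^2+2zf\xi\eta$. So \eqref{ric} is equivalent to $f_1=u/2$, $\eta_1=\xi/2$ and
\begin{equation}\label{rec}
\begin{aligned}
2\eta_{n+1}&=-\partial_x\eta_n-u\sum_{j+k=n}f_j\eta_k,\\
2f_{n+1}&=-\partial_xf_n-u\sum_{j+k=n}f_jf_k-2\xi\sum_{j+k=n+1}f_j\eta_k .
\end{aligned}
\end{equation}

Let $f^0$, $\eta^0$, $R^0$ be the values at $x=t=0$. We call $f^0,\eta^0$ the scattering data. With $S=zx-4z^3t$, and $\Res$ denoting the coefficient of $z^{-1}$, define the \emph{free fields}
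\begin{equation}\label{free}
\hat u=2\Res\bigl(e^{-2S}f^0\bigr),\qquad \hat\xi=2\Res\bigl(e^{-2S}\eta^0\bigr).
\end{equation}
They are the formal solutions of the Airy equations
\begin{equation}\label{airy}
\hat u_t+\hat u_{xxx}=0,\qquad \hat\xi_t+\hat\xi_{xxx}=0
\end{equation}
with
\begin{equation}\label{jets}
\partial_x^n\hat u(0,0)=2(-2)^nf^0_{n+1},\qquad \partial_x^n\hat\xi(0,0)=2(-2)^n\eta^0_{n+1}.
\end{equation}
By \eqref{rec}, $2(-2)^nf_{n+1}-\partial_x^nu$ and $2(-2)^n\eta_{n+1}-\partial_x^n\xi$ are polynomials in derivatives of order less than $n$. This triangular relation can be inverted. Therefore \emph{$(u,\xi)\mapsto(\hat u,\hat\xi)$ is a bijection between the formal solutions of \eqref{com} and those of \eqref{airy}.}

We also need the time dependence of $R$. The gauge transformation by $\left(\begin{smallmatrix}1&0\\R&1\end{smallmatrix}\right)$ makes $U$ block upper triangular, with diagonal blocks $z+WR$ and $-z-RW$. Let $\Delta$ be the lower left block of the transformed $V$. The zero curvature equation gives
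$$\Delta_x=-2z\Delta-RW\Delta-\Delta WR.$$
Since $R=O(\lambda^{-1})$ and $W=O(\lambda)$, nothing can cancel the highest term of $2z\Delta$. Hence $\Delta=0$, that is,
\begin{equation}\label{rict}
R_t=V_{21}+V_{22}R-RV_{11}-RV_{12}R.
\end{equation}

The upper left blocks are now $z+A$ and $-4z^3+B$, where $A=WR$ and $B=V_{11}+4z^3+V_{12}R$. They satisfy $A_t-B_x+[A,B]=0$. We claim that
\begin{equation}\label{AB}
A=O(\lambda^{-1}),\qquad B=O(\lambda^{-1}).
\end{equation}
For $A$ this follows from $\xi\eta_1=0$. The coefficients of $B$ are fixed differential polynomials without constant term. Suppose its highest power were $\lambda^d$ with $d\ge0$. The coefficient of $\lambda^d$ would then have zero $x$-derivative on all formal solutions over all Grassmann algebras. As the initial jets are arbitrary, it would be constant, and hence zero. This proves \eqref{AB}.

\section{Determinant solutions with the dressing method}

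We now recover a formal solution from its free fields. All series in this section are formal power series in $x,t$ whose coefficients are Laurent series in $z^{-1}$.

Let $F$ be the fundamental matrix of $U,V$ with $F(0,0)=1$. Its Taylor coefficients are polynomials in $z$. By the symmetry of $U$ and $V$, its block rows are $(F_1(z),F_2(-z))$ and $(F_2(z),F_1(-z))$. Consider the solution
$$\binom PM=F\binom{1}{R^0}.$$
The triangular gauge shows that $M=RP$, and that $Z=e^{-S}P$ solves $Z_x=AZ$, $Z_t=BZ$, $Z(0,0)=1$. By \eqref{AB}, $Z=1+O(\lambda^{-1})$, so
\begin{equation}\label{Z}
Z=\begin{pmatrix}1+y_{11}z^{-1}+\cdots&y_{12}z^{-1}+\cdots\\y_{21}+\cdots&1+y_{22}z^{-1}+\cdots\end{pmatrix}
\end{equation}
with $y_{12}$, $y_{21}$ odd.

For $\epsilon=\pm1$ we have $P+\epsilon M=e^S(1+\epsilon R)Z$. Multiply this on the left by $L=\left(\begin{smallmatrix}1&0\\ \epsilon\xi/2-y_{21}&1\end{smallmatrix}\right)$ and put $E=L(F_1+\epsilon F_2)$. Then
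\begin{equation}\label{dress}
E(z)+\epsilon E(-z)R^0(z)=e^S\bigl(1+\mu z^{-1}+\cdots\bigr),
\end{equation}
where the $2\times2$ matrix $\mu$ has
$$\mu_{11}=y_{11}+\frac\epsilon2\xi y_{21},\qquad \mu_{12}=y_{12}+\frac\epsilon2\xi,\qquad
\mu_{22}=y_{22}+\frac\epsilon2(u-\xi y_{12})+\Bigl(\frac\epsilon2\xi-y_{21}\Bigr)\mu_{12}.$$
The terms containing $\xi$ cancel in the difference of the diagonal entries:
\begin{equation}\label{mu}
\mu_{22}-\mu_{11}=y_{22}-y_{11}-y_{21}y_{12}+\frac\epsilon2u.
\end{equation}

To solve \eqref{dress}, let $[\ ]_+$ denote the polynomial part in $z$ and put $\Pi h=e^S[e^{-S}h]_+$. This projection fixes series polynomial in $z$ and annihilates $e^Sz^{-n}$ for $n\ge1$. For a constant series $g=\sum_{n\ge0}g_nz^{-n}$, define a row $b$, a column $a_g$ and a matrix $H_g$, all indexed by $0,1,2,\dots$, by
$$e^S=\sum_kb_kz^k,\qquad (a_g)_j=\Res\bigl(e^{-S}(-z)^jg\bigr),\qquad \Pi\bigl((-z)^jg\bigr)=\sum_k(H_g)_{jk}z^k.$$
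We use the subscripts $f$, $\eta$, $z\eta$ for $g=f^0$, $\eta^0$, $z\eta^0$. In terms of the free fields,
$$(a_f)_j=\tfrac12\partial_x^j\bigl[\hat u(x/2,t/2)\bigr],\qquad (a_\eta)_j=\tfrac12\partial_x^j\bigl[\hat\xi(x/2,t/2)\bigr],\qquad a_{z\eta}=-\partial_xa_\eta.$$
Differentiation of $\Pi$ gives
$$\partial_x\Pi h=-e^S\Res(e^{-S}h),\qquad \partial_t\Pi h=4e^S\sum_{i=0}^2z^{2-i}\Res(z^ie^{-S}h).$$
Therefore, with $a=a_g$ and with entries of negative index equal to zero,
\begin{equation}\label{H}
(H_g)_{jk}=(-1)^jg_{j-k}-\int_{(0,0)}^{(x,t)}\Bigl[a_jb_k\,dx-4\bigl(a_jb_{k-2}-a_{j+1}b_{k-1}+a_{j+2}b_k\bigr)dt\Bigr].
\end{equation}
We write this as $H_g=H^0_g+\tilde H_g$, where $H_g^0$ is the constant lower triangular part. Set
\begin{equation}\label{K}
K_\epsilon=1+\epsilon H_f+H_{z\eta}H_\eta,\qquad c_\epsilon=\epsilon a_f+H_{z\eta}a_\eta,\qquad K^0_\epsilon=K_\epsilon(0,0).
\end{equation}
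The entries of $K_\epsilon$ and $c_\epsilon$ are even, and $K_\epsilon^0$ is lower triangular with unit diagonal.

These infinite matrices can be handled algebraically. Give $x$ and $t$ the weights 1 and 3. Then $b_k$ has weight $k$, and column $k$ of $\tilde H_g$ contains only weights $\ge k+1$. Matrices whose $(j,k)$ entry contains only weights $\ge k-j$ form an associative algebra, and it contains all our matrices. From
\begin{equation}\label{KK}
K_\epsilon-K_\epsilon^0=\epsilon\tilde H_f+\tilde H_{z\eta}H_\eta+H^0_{z\eta}\tilde H_\eta
\end{equation}
we see that column $k$ of $(K^0_\epsilon)^{-1}K_\epsilon-1$ contains only weights $\ge k+1$. So $K_\epsilon$ is invertible, and
$$\tau_\epsilon=\det\bigl[(K^0_\epsilon)^{-1}K_\epsilon\bigr]$$
reduces to a finite determinant up to any given weight. In particular $\partial_x\ln\tau_\epsilon=\tr(K_\epsilon^{-1}\partial_xK_\epsilon)$.

Let $(e_1,e_2)$ be a row of $E$, and identify each $e_i$ with the row of its coefficients in $z$. Applying $\Pi$ to \eqref{dress} gives
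$$e_1-\epsilon e_2H_{z\eta}=\nu_1b,\qquad e_2+\epsilon e_1H_\eta+\epsilon e_2H_f=\nu_2b,$$
where $(\nu_1,\nu_2)$ is $(1,0)$ for the first row and $(0,1)$ for the second. Hence
$$e_2=(\nu_2b-\epsilon\nu_1bH_\eta)K_\epsilon^{-1},\qquad e_1=\nu_1b+\epsilon e_2H_{z\eta}.$$
Multiplying \eqref{dress} by $e^{-S}$ and taking the residue, we find that the corresponding row of $\mu$ is $\epsilon(-e_2a_{z\eta},\,e_1a_\eta+e_2a_f)$. Since $ba_\eta=\Res(e^{-2S}\eta^0)=\hat\xi/2$, this gives
\begin{equation}\label{mus}
\mu_{11}=bH_\eta K_\epsilon^{-1}a_{z\eta},\qquad \mu_{22}=bK_\epsilon^{-1}c_\epsilon,\qquad \mu_{12}=\frac\epsilon2\hat\xi-\epsilon\,bH_\eta K_\epsilon^{-1}c_\epsilon.
\end{equation}

By \eqref{H}, $\partial_xK_\epsilon=-c_\epsilon b-a_{z\eta}(bH_\eta)$. Both factors of the last term are odd, so interchanging them under the trace changes the sign. Thus
\begin{equation}\label{dlog}
\partial_x\ln\tau_\epsilon=\mu_{11}-\mu_{22}.
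\end{equation}
Finally, define the even superfields
\begin{equation}\label{tau}
\cT_\epsilon=\Bigl(1-\frac\epsilon2\theta\hat\xi\Bigr)\det\Bigl[(K^0_\epsilon)^{-1}\bigl(K_\epsilon+\epsilon\theta\,c_\epsilon\,bH_\eta\bigr)\Bigr].
\end{equation}
The $\theta$-term is a rank one perturbation, so $\cT_\epsilon=\tau_\epsilon(1-\theta\mu_{12})$ by \eqref{mus}. Using \eqref{mu} and \eqref{dlog}, we get
$$D\ln\cT_\epsilon=-y_{12}-\theta(y_{22}-y_{11}-y_{21}y_{12})-\frac\epsilon2(\xi+\theta u).$$
The $y_{ij}$ do not depend on $\epsilon$. Consequently every formal solution is expressed through its free fields by
\begin{equation}\label{main}
\Phi=D\ln\frac{\cT_-}{\cT_+}.
\end{equation}

\section{General solution with the majorant method}

Fix $0<T\le\infty$, and put $\Omega_T=\{(x,t)\in\mathbb C^2:|t|<T\}$ and $\ell_T=\{(0,t):|t|<T\}$. Let $\Gamma_n=\Gamma(1+n/3)$ for real $n\ge0$. Logarithmic convexity and the duplication formula give
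\begin{equation}\label{gam}
\Gamma_m\Gamma_n\le\Gamma_{m+n}\le2^{(m+n)/3}\Gamma_m\Gamma_n.
\end{equation}
The link between the linear and nonlinear problems is the condition
\begin{equation}\label{gev}
\|f^0_n\|+\|\eta^0_n\|\le C_s\,\Gamma_n\,s^{-n/3}\quad(n\ge1)\qquad\text{for every } 0<s<8T.
\end{equation}
As $s$ ranges over an open interval, a fixed shift of the index $n$ does not affect it. The letter $C$ denotes constants that may change from line to line.

\subsection{Convergence of the determinants}

Suppose that $\hat u$ and $\hat\xi$ are holomorphic near $\ell_T$. We have $\partial_x^{3m+r}\hat u=(-\partial_t)^m\partial_x^r\hat u$ for $r=0,1,2$, and likewise for $\hat\xi$. Cauchy's inequalities in $t$ and \eqref{jets} then give \eqref{gev}.

Now assume only \eqref{gev}. Take a closed bidisc $|x|\le x_0$, $|t|\le T'<T$, and use the supremum norm on it. Choose
$$4T'<\beta<\gamma<s/2<4T.$$
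Cauchy's inequality for $e^S$ on the circle $|z|^3=k/(3\beta')$, with $4T'<\beta'<\beta$, and Stirling's formula give
\begin{equation}\label{bk}
\|b_k\|\le C\beta^{k/3}/\Gamma_k.
\end{equation}
The same bound with $2\beta$ in place of $\beta$ holds for the coefficients of $e^{-2S}$, so the series \eqref{free} converge uniformly. For $g=f^0,\eta^0,z\eta^0$, the second inequality in \eqref{gam} gives
\begin{equation}\label{aj}
\|(a_g)_j\|\le\sum_m\|b_m\|\,\|g_{j+m+1}\|\le C\,\Gamma_j(2/s)^{j/3}\sum_m(2\beta/s)^{m/3}\le C\,\Gamma_j(2/s)^{j/3}.
\end{equation}

Put $\omega_k=\Gamma_k\gamma^{-k/3}$. Multiply the $(j,k)$ entry of every matrix by $\omega_k/\omega_j$, the $k$th entry of every row by $\omega_k$, and the $j$th entry of every column by $1/\omega_j$. This does not change principal minors. Let $\cal B$ be the Banach algebra of matrices whose absolute row sums and column sums are bounded. Let $\cal J$ be its two-sided ideal of matrices with $\|X\|_1=\sum_{j,k}\|X_{jk}\|<\infty$.

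By \eqref{bk} and \eqref{aj}, the rescaled $b$ and $a_g$ decay geometrically, and so do their shifts by one or two places. Integrating \eqref{H} along a straight segment, we obtain $\tilde H_g\in\cal J$. The rescaled entries of $H_g^0$, for $j\ge k$, are bounded by
$$C(\gamma/s)^{(j-k)/3}\,\frac{\Gamma_{j-k}\Gamma_k}{\Gamma_j}.$$
The last fraction is at most 1, so $H^0_g\in\cal B$.

That fraction also tends to 0 as $k\to\infty$ for each fixed $j-k\ge1$. Hence the corners $j,k\ge n$ of the strictly triangular matrices $H^0_f$ and $H_\eta^0$ tend to zero in $\cal B$ as $n\to\infty$. For large $n$ the corresponding corner of $K^0_\epsilon$ is therefore invertible by a Neumann series. The other diagonal block is finite and unipotent. Since $K^0_\epsilon$ is block triangular, $(K_\epsilon^0)^{-1}\in\cal B$.

Together with \eqref{KK}, this shows that the matrix in \eqref{tau} is $1+X$ with $X\in\cal J$. Its entries are even and so commute. The expansion in principal minors $X_I$ satisfies
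$$\sum_I\|\det X_I\|\le\prod_j\Bigl(1+\sum_k\|X_{jk}\|\Bigr)\le e^{\|X\|_1}.$$
The determinant thus converges uniformly on the bidisc, and its Taylor series is the formal determinant of section III. As the bidisc was arbitrary, \emph{\eqref{gev} implies that $\hat u$, $\hat\xi$ and $\cT_\pm$ are holomorphic in $\Omega_T$.} The bounds depend on the constants $C_s$ and the bidisc, but not on $\Lambda$.

\subsection{Estimate of the scattering data}

Conversely, let a solution $\Phi$ be holomorphic near $\ell_T$. We prove \eqref{gev}. Restrict \eqref{rict} to $x=0$ and rescale it by \eqref{scale}. Then $R=\sum_{n\ge1}R_n(t)\lambda^{-n}$, and the four blocks in \eqref{Vord} contain only the powers $\lambda^{-1},\dots,\lambda^5$. All coefficients are differential polynomials, so they are holomorphic for $|t|<T$.

Fix $T'<T$. For a matrix function $h$ holomorphic in $|t|<T$ and for $\alpha>0$, let $\|h\|_\alpha$ be the least constant $C$ such that $C(1-t/T')^{-\alpha}$ majorizes $h$ coefficientwise. This norm is finite and nonincreasing in $\alpha$, and
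$$\|h_1h_2\|_{\alpha_1+\alpha_2}\le\|h_1\|_{\alpha_1}\|h_2\|_{\alpha_2},\qquad \|h_t\|_{\alpha+1}\le\frac\alpha{T'}\|h\|_\alpha.$$
Put $r_n=\|R_n\|_{n/6}$, and measure the finitely many coefficients of $V$ in $\|\cdot\|_{1/6}$. For $n\ge8$ the coefficient of $\lambda^{6-n}$ in \eqref{rict} expresses $8R_n-\partial_tR_{n-6}$ through earlier terms. It gives
$$r_n\le\frac{n-6}{48T'}\,r_{n-6}+C\sum_{i=1}^7\Bigl(r_{n-i}+\sum_{j+k=n-i}r_jr_k\Bigr).$$

Set $\rho_n=r_n/\Gamma_{n/2}$. For $j\le k$, logarithmic convexity and Stirling's formula give
$$\frac{\Gamma_{j/2}\Gamma_{k/2}}{\Gamma_{(j+k)/2}}\le\frac{\Gamma_{j/2}^2}{\Gamma_j}\le C\,2^{-j/4}.$$
Also $\Gamma_{n/2}=(n/6)\Gamma_{(n-6)/2}$, and $\Gamma_{(n-i)/2}/\Gamma_{n/2}\to0$ for $i\ge1$. Therefore
\begin{equation}\label{rho}
\rho_n\le\frac{\rho_{n-6}}{8T'}+\delta_n\sum_{i=1}^7\Bigl(\rho_{n-i}+\sum_{j+k=n-i}2^{-\min(j,k)/4}\rho_j\rho_k\Bigr),\qquad \delta_n\to0.
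\end{equation}
For large $C$, the series $\sum\rho_n\varsigma^n$ is majorized by the solution of
$$y=\sum_{n\le7}\rho_n\varsigma^n+C(\varsigma+\dots+\varsigma^7)(y+y^2),$$
which is analytic at $\varsigma=0$ by the implicit function theorem. Hence $\kappa=\limsup\rho_n^{1/n}$ is finite.

We claim that $\kappa\le\kappa_0=(8T')^{-1/6}$. If not, choose $\kappa_1$ with $\max(\kappa_0,2^{-1/4}\kappa)<\kappa_1<\kappa$ and put $\tilde\rho_n=\rho_n\kappa_1^{-n}$. Then $\sum_j2^{-j/4}\tilde\rho_j<\infty$, so \eqref{rho} gives
$$\tilde\rho_n\le\bigl((\kappa_0/\kappa_1)^6+o(1)\bigr)\max_{m<n}\tilde\rho_m.$$
The sequence $\tilde\rho_n$ is then bounded, which contradicts $\kappa_1<\kappa$. This proves the claim.

Now $f^0_n$ is an entry of $R_{2n}(0)$, $\eta_n^0$ is an entry of $R_{2n-1}(0)$, and $\|R_n(0)\|\le r_n$. Letting $T'\to T$, we obtain \eqref{gev}.

\subsection{General solution of the BSmKdV-$N$ system}

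The formal bijection of section II, formula \eqref{main} and the two estimates combine into the following result.

\medskip\noindent
{\bf Theorem 1 (General solution theorem).} {\it Let $\Lambda$ be a complex unital supercommutative Banach algebra, for example $\Lambda_N$ with $N\le\infty$, and let $0<T\le\infty$.

(i) Let $\hat u$ (even) and $\hat\xi$ (odd) solve the Airy equations \eqref{airy} and be holomorphic near $\ell_T$. Then they and the superfields $\cT_\pm$ defined by \eqref{jets}, \eqref{H}, \eqref{K} and \eqref{tau} are holomorphic in $\Omega_T$. The superfield $\Phi=D\ln(\cT_-/\cT_+)$ solves the SmKdV equation wherever $\tau_\pm$ are invertible, in particular near the origin.

(ii) Every solution of the SmKdV equation holomorphic near $\ell_T$ agrees near the origin with the solution obtained in (i) from exactly one pair $\hat u,\hat\xi$. This pair is given by \eqref{rec} and \eqref{free}.

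In particular, \eqref{main} is a bijection from the germs of holomorphic solutions of \eqref{airy} at the origin to those of \eqref{smkdv}.}
\medskip

It remains only to justify (i) away from the origin. After multiplication by a power of $\tau_+\tau_-$, equation \eqref{smkdv} becomes a polynomial identity in $\cT_\pm$ and their derivatives. It holds near the origin, and hence throughout $\Omega_T$.

Three consequences are immediate.

First, for finite $N$ the BSmKdV-$N$ system is equivalent, on holomorphic germs, to $2^N$ uncoupled Airy equations. Each of these has the general solution
$$\sum_{r=0}^2\sum_{m\ge0}\frac{(-1)^mx^{3m+r}}{(3m+r)!}\,\partial_t^m\phi_r(t)$$
with three arbitrary holomorphic functions $\phi_r$. So \eqref{main} contains $3\cdot2^N$ arbitrary functions of $t$. For $N=2$ this matches the twelve resonances found in \cite{Ren}.

Second, the fermion can be decoupled exactly. The data $(\hat u,0)$ give the solutions with $\xi=0$. Hence germs of SmKdV solutions correspond one-to-one to pairs consisting of a solution of the ordinary mKdV equation over the even part of $\Lambda$ and a free odd field $\hat\xi$.

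Third, holomorphic initial data $u(x,0)$, $\xi(x,0)$ admit a holomorphic solution near the origin if and only if the coefficients computed from them by \eqref{rec} satisfy $\|f_n^0\|+\|\eta_n^0\|\le C^n(n!)^{1/3}$ for some $C$.

For the two-parameter system the formulas can be written out. Let $f^0=g+h\zeta_1\zeta_2$ and $\eta^0=\chi_1\zeta_1+\chi_2\zeta_2$. Put $\hat\xi=\hat p\zeta_1+\hat q\zeta_2$ and $G_\epsilon=(1+\epsilon H_g)^{-1}$. Expanding \eqref{mus} and \eqref{dlog}, we obtain the general local solution of the mKdV equation together with \eqref{two}:
\begin{gather*}
v=b(G_++G_-)a_g,\qquad p=\hat p-bH_{\chi_1}(G_+-G_-)a_g,\qquad q=\hat q-bH_{\chi_2}(G_+-G_-)a_g,\\
w=-\sum_{\epsilon=\pm1}\epsilon\tr\partial_x\Bigl[G_\epsilon\bigl(\epsilon H_h+H_{z\chi_1}H_{\chi_2}-H_{z\chi_2}H_{\chi_1}\bigr)\Bigr].
\end{gather*}

As an illustration, take $\hat u=k\ne0$ and $\hat\xi=\zeta_1+\zeta_2x$, so that $f^0=k/(2z)$ and $\eta^0=\zeta_1/(2z)-\zeta_2/(4z^2)$. The matrix $\tilde H_{1/z}$ has the single nonzero row $-(b_1,b_2,\dots)$. With $\Theta=kx+k^3t$, the body of $\tau_\epsilon$ is
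$$\sum_{m\ge0}(-1)^{m(m-1)/2}(-\epsilon k/2)^mb_m=\cos\frac\Theta2-\epsilon\sin\frac\Theta2.$$
Including the nilpotent terms gives
$$v=k\sec\Theta,\qquad p=\sec\Theta,\qquad q=\frac{\tan\Theta}{k},\qquad w=\partial_x\Bigl[\frac{\tan\Theta}{k^2}-\frac{x+3k^2t}{k}\sec\Theta\Bigr],$$
which can be confirmed by substitution into \eqref{two}.

\section{Painlev\'e property of the BSmKdV-$N$ system}

Let $\Lambda=\Lambda_N$, and let $\Phi$ be holomorphic in a bidisc $|x|<x_0$, $|t|<T$. Write $\tau_\epsilon=\bar\tau_\epsilon+n_\epsilon$, where $\bar\tau_\epsilon$ is the body. The remainder $n_\epsilon$ is a limit of nilpotent elements of a commutative Banach algebra, so its spectral radius is zero. Hence
\begin{equation}\label{inv}
\tau_\epsilon^{-1}=\sum_{m\ge0}\frac{(-n_\epsilon)^m}{\bar\tau_\epsilon^{\,m+1}}\qquad\text{wherever }\bar\tau_\epsilon\ne0.
\end{equation}
By Theorem 1, $\Phi$ continues as a single-valued holomorphic function to $\Omega_T$ minus the curve $\bar\tau_+\bar\tau_-=0$. Every term of $n_\epsilon$ has Grassmann degree at least 2. So \eqref{main} and \eqref{inv} give, for $|I|=d$,
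\begin{equation}\label{comp}
u_I=\frac{h_{I,+}}{\bar\tau_+^{\,\lfloor d/2\rfloor+1}}+\frac{h_{I,-}}{\bar\tau_-^{\,\lfloor d/2\rfloor+1}},
\end{equation}
with $h_{I,\pm}$ holomorphic in $\Omega_T$.

It remains to examine the zeros of $\bar\tau_\pm$. The body of $A$ is ${\rm diag}(0,vf)$, so the bodies of $\partial_xy_{11}$ and $\partial_xy_{22}$ are $0$ and $v^2/2$. Then \eqref{mu} and \eqref{dlog} yield
\begin{equation}\label{body}
v=\partial_x\ln(\bar\tau_-/\bar\tau_+),\qquad v^2=-\partial_x^2\ln(\bar\tau_+\bar\tau_-).
\end{equation}

Consider an irreducible component of the zero curve that is not a line $t={\rm const}$. Near a generic point it is a graph $x=\varphi(t)$, on which $\bar\tau_\pm$ vanish to orders $m_\pm$. By \eqref{body}, $v$ has at most a simple pole there, with residue $r=m_--m_+$, and $r^2=m_++m_->0$. The terms of order $(x-\varphi)^{-4}$ in the mKdV equation give $r^3=r$. Thus $r=\pm1$ and $m_++m_-=1$. The component is therefore a simple pole of $v$, and by \eqref{comp} the pole of $u_I$ on it has order at most $\lfloor d/2\rfloor+1$.

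A component of the form $t=t_0$ is removable. Indeed, delete from this line the discrete set of points where it meets other components. On the remaining connected set, the coefficients of the negative powers of $t-t_0$ in the Laurent expansion of $\Phi$ are holomorphic in $x$. They vanish for small $x$, where $\Phi$ is holomorphic, and so they vanish identically.

For a solution on a general product domain we apply these arguments, after translation, to each disc in the time domain. The continuations agree on overlaps by the identity theorem. We have proved the following.

\medskip\noindent
{\bf Theorem 2 (Painlev\'e theorem).} {\it Let $N\le\infty$, and let $\Phi$ be a $\Lambda_N$-valued solution of the SmKdV equation holomorphic in ${\cal D}_1\times{\cal D}_2$, where ${\cal D}_1,{\cal D}_2\subset\mathbb C$ are domains.

(i) Every component $u_I$ continues to a single-valued meromorphic function in $\mathbb C\times{\cal D}_2$.

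(ii) The poles of $u_I$ lie in the polar set of the body $v$, which contains no line $t={\rm const}$. Along each irreducible component of this set, $v$ has a simple pole with residue $\pm1$, and $u_I$ has a pole of order at most $\lfloor|I|/2\rfloor+1$.

(iii) Off the polar set of $v$, the series \eqref{exp} converge in norm to a holomorphic $\Lambda_N$-valued solution, also when $N=\infty$.}
\medskip

For $N=2$ the bounds for $v,p,q,w$ are $1,1,1,2$. These are the leading orders of the formal expansion in \cite{Ren}, and by Theorem 2 no worse singularity can occur in the continuation of any solution.

The bounds are sharp for every $N$. For an even constant $c$ with zero body and an odd constant $\zeta$, the pair
$$u=\frac1{x-1-c},\qquad \xi=\zeta u$$
solves \eqref{com}. Given $d\le N$, put $m=\lfloor d/2\rfloor$ and $c=\sum_{j\le m}\zeta_{2j-1}\zeta_{2j}$. Take $\zeta=\zeta_d$ if $d$ is odd and $\zeta=0$ otherwise. The coefficient of $\zeta_1\cdots\zeta_d$ is then $m!\,(x-1)^{-m-1}$.

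For $N=\infty$ and $c=\sum_{j\ge1}2^{-j}\zeta_{2j-1}\zeta_{2j}$, no power of $c$ vanishes, so $u$ has an essential singularity at $x=1$ as a $\Lambda_\infty$-valued function. Meromorphy of the full superfield therefore fails for infinitely many parameters, while its representation by determinants entire in $x$ remains valid.

\section{Conclusions}

The bosonized SmKdV equation has been solved for any number of fermionic parameters. The recursion \eqref{rec} maps its holomorphic solutions to free Airy fields, and the determinants \eqref{tau} invert this map. The whole fermionic interaction enters $\tau_\pm$ through the single term $H_{z\eta}H_\eta$. The formal Painlev\'e test for two parameters is thereby replaced by global meromorphy in $x$ for all $N$, with the location and the optimal orders of the poles. Traveling waves, similarity solutions and $\tanh$ solutions are all cases of \eqref{main}, once the origin is placed at a regular point.

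Two questions are not settled here. Theorem 1 continues the free fields over every time disc on which the line $x=0$ avoids the singularities of $\Phi$. We have not shown that they continue as far as the meromorphic solution does when this line meets poles. It would also be useful to know whether a comparable reduction of the Riccati equation linearizes the ${\cal N}=2$ supersymmetric mKdV equations.

\begin{thebibliography}{99}
\bibitem{Manin} Yu. I. Manin and A. O. Radul, Commun. Math. Phys. {\bf 98}, 65 (1985).
\bibitem{Mathieu} P. Mathieu, J. Math. Phys. {\bf 29}, 2499 (1988).
\bibitem{Yamanaka} I. Yamanaka and R. Sasaki, Prog. Theor. Phys. {\bf 79}, 1167 (1988).
\bibitem{MathieuP} P. Mathieu, Phys. Lett. A {\bf 128}, 169 (1988).
\bibitem{LiuManas} Q. P. Liu and M. Ma\~nas, arXiv:solv-int/9701005; Phys. Lett. B {\bf 436}, 306 (1998).
\bibitem{LiuHu} Q. P. Liu, X. B. Hu and M. X. Zhang, Nonlinearity {\bf 18}, 1597 (2005).
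\bibitem{Andrea} S. Andrea, A. Restuccia and A. Sotomayor, J. Math. Phys. {\bf 42}, 2625 (2001).
\bibitem{GaoLou} X. N. Gao and S. Y. Lou, Phys. Lett. B {\bf 707}, 209 (2012).
\bibitem{GaoLouTang} X. N. Gao, S. Y. Lou and X. Y. Tang, JHEP {\bf 05}, 029 (2013).
\bibitem{LuoFan} L. Luo and E. Fan, Nonlinear Anal. {\bf 74}, 666 (2011).
\bibitem{Ren} B. Ren, J.-R. Yang, P. Liu and X.-Z. Liu, arXiv:1404.5832.
\bibitem{WTC} J. Weiss, M. Tabor and G. Carnevale, J. Math. Phys. {\bf 24}, 522 (1983).
\bibitem{Domrin} A. V. Domrin, Izv. Math. {\bf 74}, 461 (2010); Trans. Moscow Math. Soc. {\bf 82}, 193 (2021).
\bibitem{DomrinTau} A. V. Domrin, Izv. Math. {\bf 85}, 367 (2021).
\bibitem{Shumkin} M. A. Shumkin, Theor. Math. Phys. {\bf 215}, 457 (2023).
\bibitem{SegalWilson} G. Segal and G. Wilson, Publ. Math. IH\'ES {\bf 61}, 5 (1985).
\bibitem{Poppe} C. P\"oppe, Physica D {\bf 9}, 103 (1983).
\bibitem{Rogers} A. Rogers, J. Math. Phys. {\bf 21}, 1352 (1980).
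\bibitem{Dimakis} A. Dimakis and F. M\"uller-Hoissen, arXiv:hep-th/0007074; arXiv:math-ph/0507024.
\end{thebibliography}

\end{document}
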